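\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{assumption}[thm]{Assumption}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Geod}{\mathrm{Geod}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Ker}{Ker}

\title[Magnitude homology of non-branching geodesic space]
{Magnitude homology of non-branching geodesic space: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2010]{55N35, 51F99}

\keywords{Magnitude homology, geodesic metric space, non-branching.}

\begin{document}

\begin{abstract}
This paper gives a short proof of Gomi's theorem, which determines the magnitude homology of a non-branching geodesic space in every degree. We mark each magnitude chain with a geodesic joining its first two points. The marked chains form an acyclic complex, and the kernel of the map forgetting the marks is a direct sum of shifted magnitude complexes. This yields a recursion lowering the degree by two, from which the theorem and explicit generating cycles follow.
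\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{sec:introduction}

The \textit{magnitude homology} of a metric space $(X, d)$ is a family of abelian groups $H^\ell_n(X)$, indexed by a degree $n$ and a length $\ell$. It was defined by Hepworth and Willerton \cite{H-W} for graphs and by Leinster and Shulman \cite{L-S} in general, in order to categorify Leinster's \textit{magnitude} \cite{L}.

On a geodesic space, these groups reflect the failure of geodesics to be unique. They vanish in positive degrees for convex subsets of Euclidean space \cite{K-Y}, for complete Riemannian manifolds with empty cut locus \cite{Jub}, and for geodesic $\mathrm{CAT}(0)$-spaces \cite{A}. Gomi \cite{G2} computed them under the following condition, which holds on every connected complete Riemannian manifold. Throughout, geodesics are globally minimizing, and $\Geod(a, b)$ is the set of those from $a$ to $b$.

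\begin{assumption} \label{assumption:non_branching}
The space $(X, d)$ is geodesic, and, for all $a, b \in X$, two distinct members of $\Geod(a, b)$ meet only at $a$ and $b$.
\end{assumption}

\begin{thm}[Gomi {\cite[Theorem 1.3]{G2}}] \label{thm:main}
Suppose that $(X, d)$ satisfies Assumption \ref{assumption:non_branching}, and let $\ell > 0$.
\begin{enumerate}
\item[(a)]
The group $H^\ell_n(X)$ vanishes for odd $n$.

\item[(b)]
For $n = 2q$, there is an isomorphism
$$
H^\ell_n(X)
\cong
\bigoplus_{\ell_1, \ldots, \ell_q}
\bigoplus_{\varphi_0, \ldots, \varphi_q}
\bigoplus_{f_1, \ldots, f_q}
\Z (f_1, \ldots, f_q).
$$
Here the $\ell_i$ are positive numbers with sum $\ell$, the $\varphi_i$ are points with $d(\varphi_{i-1}, \varphi_i) = \ell_i$, and $f_i$ ranges over $\Geod(\varphi_{i-1}, \varphi_i) \setminus \{ \overline{f}_i \}$, for any choice of reference geodesics $\overline{f}_i \in \Geod(\varphi_{i-1}, \varphi_i)$. Each summand is infinite cyclic on the symbol $(f_1, \ldots, f_q)$.
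\end{enumerate}
\end{thm}

The proof in \cite[\S 5]{G2} computes the $E^2$-term of the smoothness spectral sequence of \cite{G1}. It removes initial $4$-cuts from chains, makes compatible choices of insertion points by a case analysis, and brings cycles into a standard form one segment at a time. We know of no other proof of the full theorem. Asao and Wakatsuki \cite{A-W} later determined the magnitude homology of all \textit{geodetic} spaces by minimal projective resolutions. Among geodesic spaces, their result covers the uniquely geodesic ones, for which the sum in (b) is empty.

\medskip

The purpose of this paper is to derive Theorem \ref{thm:main} from one short exact sequence. For distinct points $a, c \in X$, put
$$
K(a, c) = \Ker[\epsilon : \Z[\Geod(a, c)] \to \Z],
$$
where $\epsilon$ sends every geodesic to $1$. For any $\overline{f} \in \Geod(a, c)$, this group is free on the elements $f - \overline{f}$ with $f \neq \overline{f}$. Let $H^\ell_n(a, b)$ be the summand of $H^\ell_n(X)$ coming from chains which start at $a$ and end at $b$. Our result is the following recursion (Theorem \ref{thm:recursion}), whose iteration gives Theorem \ref{thm:main}.

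\begin{thm}
Under Assumption \ref{assumption:non_branching}, for $\ell > 0$, $n \in \Z$ and $a, b \in X$, we have
$$
H^\ell_n(a, b) \cong
\bigoplus_{c \neq a} K(a, c) \otimes H^{\ell - d(a, c)}_{n-2}(c, b).
$$
\end{thm}

The idea is as follows. One would like to contract the magnitude complex by inserting, in each chain $\langle x_0, \cdots, x_n \rangle$, a point very close to $x_0$ on a geodesic from $x_0$ to $x_1$. The obstacle is that this geodesic need not be unique. We therefore make it part of the chain. In the enlarged complex the insertion works, so all the homology is accounted for by the kernel of the map which forgets the geodesic. The argument uses only the triangle inequality and the long exact sequence in homology.

\medskip

Several ingredients come from earlier work. The insertion of a point near $x_0$, with the nearness depending on the element at hand, is Gomi's device \cite{G1,G2}, and Lemma \ref{lem:geodesic} is essentially contained in those papers. Tensor product descriptions like Theorem \ref{thm:tensor} go back to Kaneta and Yoshinaga \cite{K-Y}, who obtained one for lengths smaller than those of all $4$-cuts. The recursion is an instance of dimension shifting, and was suggested by the treatment of magnitude homology as a $\mathrm{Tor}$ group in \cite{A-I,A-W}. Koizumi \cite{K} also obtains a degree-shifting recursion from an acyclic complex, for tope graphs and by a different construction. The contribution of the present paper is the complex of marked chains and its exact sequence. No result of the works above is assumed. We do not treat the separate theorems of \cite{G2} on degrees $2$ and $3$ without Assumption \ref{assumption:non_branching}.

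\medskip

In \S\ref{sec:preliminary}, we fix notation and prove a lemma on geodesics. In \S\ref{sec:all_degrees}, we introduce marked chains, prove the recursion, and deduce Theorem \ref{thm:main}.

\section{Preliminary}
\label{sec:preliminary}

\subsection{Magnitude homology}

We use the notation of \cite{G2}. For points of a metric space $(X, d)$, the relation $x < y < z$ means that $x \neq y \neq z$ and $d(x, y) + d(y, z) = d(x, z)$. It implies $x \neq z$.

For $a, b \in X$ and a real number $\ell$, let $P^\ell_n(a, b)$ be the set of \textit{chains} $\gamma = \langle x_0, \cdots, x_n \rangle$ of points such that
$$
a = x_0 \neq x_1 \neq \cdots \neq x_n = b, \qquad
d(x_0, x_1) + \cdots + d(x_{n-1}, x_n) = \ell.
$$
This set is empty for $n < 0$. Put $C^\ell_n(a, b) = \Z[P^\ell_n(a, b)]$. For $1 \le i \le n-1$, define
$$
\partial_i \gamma
=
\left\{
\begin{array}{ll}
\langle x_0, \cdots, x_{i-1}, x_{i+1}, \cdots, x_n \rangle, &
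(x_{i-1} < x_i < x_{i+1}) \\
0. & (\mbox{otherwise})
\end{array}
\right.
$$
These operators satisfy
\begin{equation} \label{eq:face}
\partial_i \partial_j = \partial_{j-1} \partial_i
\qquad (1 \le i < j \le n-1).
\end{equation}
Indeed, deleting a point never increases the length. Hence both sides delete $x_i$ and $x_j$ if the resulting sequence still has length $\ell$, and both vanish otherwise. By \eqref{eq:face}, the operator $\partial = \sum_{i=1}^{n-1} (-1)^i \partial_i$ makes $C^\ell_*(a, b)$ a chain complex. Its homology is written $H^\ell_*(a, b)$, and the magnitude homology of $X$ is
$$
H^\ell_n(X) = \bigoplus_{a, b \in X} H^\ell_n(a, b).
$$

\subsection{Geodesic metric space}

A \textit{geodesic} from $x$ to $y$ is a distance-preserving map $f : [0, d(x, y)] \to X$ with initial point $x$ and terminal point $y$. The space $X$ is \textit{geodesic} when $\Geod(x, y)$ is never empty.

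\begin{lem} \label{lem:geodesic}
Let $x \neq y \neq z$ be points of a geodesic space, and let $f \in \Geod(x, y)$.
\begin{enumerate}
\item[(a)]
If $x < y < z$, then $f$ extends to a geodesic from $x$ to $z$.

\item[(b)]
For all sufficiently small $t > 0$, we have $f(t) < y < z$ if and only if $x < y < z$.
\end{enumerate}
\end{lem}

\begin{proof}
(a)
Put $L = d(x, z)$. Following $f$ by a geodesic from $y$ to $z$ gives a $1$-Lipschitz path $g : [0, L] \to X$ from $x$ to $z$. For $s \le t$, the triangle inequality gives $L \le s + d(g(s), g(t)) + (L - t)$. Hence $d(g(s), g(t)) = t - s$.

(b)
If $x < y < z$ and $t < d(x, y)$, then $f(t), y, z$ lie in this order on the geodesic in (a). If $x < y < z$ fails, then $d(x, y) + d(y, z) > d(x, z)$, and this strict inequality persists when $x$ is replaced by a sufficiently near point $f(t)$.
\end{proof}

Suppose that Assumption \ref{assumption:non_branching} holds and $x < y < z$. Then exactly one geodesic from $x$ to $z$ passes through $y$. We denote it by $[x, y, z]$. By Lemma \ref{lem:geodesic} (a), it extends every $f \in \Geod(x, y)$.

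\section{Magnitude homology in all degrees}
\label{sec:all_degrees}

Throughout this section, $(X, d)$ satisfies Assumption \ref{assumption:non_branching}, and $a, b$ are points of $X$.

\subsection{A vanishing result about marked chains}

\begin{dfn}
Let $\ell > 0$. A \textit{marked $n$-chain}, for $n \ge 1$, is a pair $(f, \gamma)$ with $\gamma = \langle x_0, \cdots, x_n \rangle \in P^\ell_n(a, b)$ and $f \in \Geod(x_0, x_1)$. Let $D^\ell_n(a, b)$ be the free abelian group on the marked $n$-chains, and put $D^\ell_n(a, b) = 0$ for $n \le 0$. For $1 \le i \le n-1$, define
$$
\partial_i (f, \gamma)
=
\left\{
\begin{array}{ll}
([x_0, x_1, x_2], \partial_1 \gamma), & (\partial_i \gamma \neq 0, \ i = 1) \\
(f, \partial_i \gamma), & (\partial_i \gamma \neq 0, \ i \ge 2) \\
0, & (\partial_i \gamma = 0)
\end{array}
\right.
$$
and put $\partial = \sum_{i=1}^{n-1} (-1)^i \partial_i$.
\end{dfn}

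\begin{lem}
$(D^\ell_*(a, b), \partial)$ is a chain complex.
\end{lem}

\begin{proof}
We check \eqref{eq:face} on $(f, \gamma)$. It holds on $\gamma$, so we may assume that both sides are non-zero, and we need only compare their marks. If $i \ge 2$, both marks are $f$. If $i = 1$ and $j \ge 3$, both are $[x_0, x_1, x_2]$. If $(i, j) = (1, 2)$, they are $[x_0, x_1, x_3]$ and $[x_0, x_2, x_3]$. The latter extends $[x_0, x_1, x_2]$, so it passes through $x_1$, and therefore equals the former.
\end{proof}

For $t > 0$, define a homomorphism $h_t : D^\ell_n(a, b) \to D^\ell_{n+1}(a, b)$ by
$$
h_t (f, \langle x_0, x_1, \cdots, x_n \rangle)
= (f|_{[0, t]}, \langle x_0, f(t), x_1, \cdots, x_n \rangle)
$$
if $t < d(x_0, x_1)$, and by zero on the other marked chains.

\begin{prop} \label{prop:acyclic}
For each $\zeta \in D^\ell_n(a, b)$, the equality
$$
\partial h_t \zeta + h_t \partial \zeta = - \zeta
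$$
holds for all sufficiently small $t > 0$. In particular, $H_n(D^\ell_*(a, b)) = 0$ for all $n$.
\end{prop}

\begin{proof}
Since $\zeta$ is a finite combination of marked chains, we may assume $\zeta = (f, \langle x_0, \cdots, x_n \rangle)$. It suffices to show that, for small $t$,
$$
\partial_1 h_t \zeta = \zeta, \qquad
\partial_{i+1} h_t \zeta = h_t \partial_i \zeta \quad (1 \le i \le n-1),
$$
because the alternating sum of these equalities is the claim.

The first equality holds since $[x_0, f(t), x_1] = f$. The second is clear for $i \ge 2$, since the insertion of $f(t)$ does not change the neighbours of $x_i$. Let $i = 1$. By Lemma \ref{lem:geodesic} (b), both sides vanish for small $t$ unless $x_0 < x_1 < x_2$. If $x_0 < x_1 < x_2$, then $f(t) < x_1 < x_2$ and $[x_0, x_1, x_2]$ extends $f$, so both sides equal $(f|_{[0, t]}, \langle x_0, f(t), x_2, \cdots, x_n \rangle)$.
\end{proof}

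\subsection{A recursion in magnitude homology}

\begin{thm} \label{thm:recursion}
For $\ell > 0$ and $n \in \Z$, there is an isomorphism
$$
H^\ell_n(a, b) \cong
\bigoplus_{c \neq a} K(a, c) \otimes H^{\ell - d(a, c)}_{n-2}(c, b).
$$
\end{thm}

\begin{proof}
Let $\pi : D^\ell_*(a, b) \to C^\ell_*(a, b)$ be the chain map $\pi(f, \gamma) = \gamma$. Since $\ell > 0$, every chain has a second point $c = x_1$. Sorting the chains by $c$ and dropping $x_0 = a$, we identify the groups
\begin{align*}
D^\ell_n(a, b)
&= \bigoplus_{c \neq a} \Z[\Geod(a, c)] \otimes C^{\ell - d(a, c)}_{n-1}(c, b), \\
C^\ell_n(a, b)
&= \bigoplus_{c \neq a} \Z \otimes C^{\ell - d(a, c)}_{n-1}(c, b).
\end{align*}
Then $\pi$ is $\epsilon \otimes \id$ on each summand. Since $X$ is geodesic, $\pi$ is surjective, and we have an exact sequence of chain complexes
$$
0 \to N_* \to D^\ell_*(a, b) \overset{\pi}{\to} C^\ell_*(a, b) \to 0,
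\qquad
N_n = \bigoplus_{c \neq a} K(a, c) \otimes C^{\ell - d(a, c)}_{n-1}(c, b).
$$

The group $N_n$ is generated by the differences $(f, \gamma) - (f', \gamma)$. As $\partial_1(f, \gamma)$ does not depend on $f$, the operator $\partial_1$ vanishes on $N_n$. The boundary map of $N_*$ is therefore $\sum_{i \ge 2} (-1)^i \partial_i$, which is $- \id \otimes \partial$ on each summand. Since the groups $K(a, c)$ are free, it follows that
$$
H_{n-1}(N_*) =
\bigoplus_{c \neq a} K(a, c) \otimes H^{\ell - d(a, c)}_{n-2}(c, b).
$$
By Proposition \ref{prop:acyclic}, the connecting homomorphism $\delta : H^\ell_n(a, b) \to H_{n-1}(N_*)$ is an isomorphism.
\end{proof}

\subsection{A description by geodesics}

\begin{thm} \label{thm:tensor}
For every real number $\ell$, we have $H^\ell_n(a, b) = 0$ if $n$ is odd, and
$$
H^\ell_{2q}(a, b) \cong
\bigoplus_{\langle \varphi_0, \cdots, \varphi_q \rangle \in P^\ell_q(a, b)}
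K(\varphi_0, \varphi_1) \otimes \cdots \otimes K(\varphi_{q-1}, \varphi_q),
$$
where the tensor product is $\Z$ for $q = 0$.
\end{thm}

\begin{proof}
We use induction on the degree, for all $\ell$, $a$ and $b$ at once. In negative degrees both sides vanish. The only chains of length $\ell \le 0$ are the one-point chains, so the claim is also clear for $\ell \le 0$. For $\ell > 0$, apply Theorem \ref{thm:recursion} and the induction hypothesis. This gives the claim, because a member of $P^\ell_q(a, b)$ is the same as a point $c \neq a$ together with a member of $P^{\ell - d(a, c)}_{q-1}(c, b)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take the direct sum of Theorem \ref{thm:tensor} over $a, b \in X$, and group the chains $\langle \varphi_0, \cdots, \varphi_q \rangle$ by the numbers $\ell_i = d(\varphi_{i-1}, \varphi_i)$. For any reference geodesics $\overline{f}_i$, the summand indexed by such a chain is free on the elements
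$$
(f_1, \ldots, f_q) :=
(f_1 - \overline{f}_1) \otimes \cdots \otimes (f_q - \overline{f}_q),
$$
where $f_i \in \Geod(\varphi_{i-1}, \varphi_i) \setminus \{ \overline{f}_i \}$ for each $i$.
\end{proof}

The two consequences drawn in \cite{G2} can be read off directly.

\begin{cor}
Under Assumption \ref{assumption:non_branching}, all the groups $H^\ell_n(X)$ are free abelian. If $X$ is uniquely geodesic, they vanish for $(n, \ell) \neq (0, 0)$.
\end{cor}

\begin{rem}
The proof also produces the generating cycles of \cite[\S 5.2]{G2}. We extend the bracket notation multilinearly. Let $c \neq a$, let $f, \overline{f} \in \Geod(a, c)$, and let $z \in C^{\ell - d(a, c)}_{n-2}(c, b)$ be a cycle. Then $\zeta = (f - \overline{f}) \otimes z$ is a cycle in $N_{n-1}$, and $\partial h_t \zeta = - \zeta$ for small $t$. Hence the isomorphism $- \delta^{-1}$ sends $[\zeta]$ to the class of
$$
\pi h_t \zeta = \langle a, f(t) - \overline{f}(t), z \rangle.
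$$
If we use $- \delta^{-1}$ at each step of the induction, the basis element $(f_1, \ldots, f_q)$ is therefore represented by
$$
\langle \varphi_0, f_1(t_1) - \overline{f}_1(t_1), \varphi_1, \cdots,
\varphi_{q-1}, f_q(t_q) - \overline{f}_q(t_q), \varphi_q \rangle,
$$
where the sufficiently small positive numbers $t_q, t_{q-1}, \ldots, t_1$ are chosen in this order.
\end{rem}

To illustrate the recursion, take the round sphere $S^m$ of radius $r$, with $m \ge 1$. Only antipodal points are joined by more than one geodesic, and distinct meridians meet only at the poles. Thus Assumption \ref{assumption:non_branching} holds, and Theorem \ref{thm:recursion} has a single summand:
$$
H^\ell_n(a, b) \cong K(a, -a) \otimes H^{\ell - \pi r}_{n-2}(-a, b)
\qquad (\ell > 0).
$$
For $m = 1$ we have $K(a, -a) \cong \Z$. Starting from $H^0_0(S^1) = \Z[S^1]$, we recover Gomi's computation for the circle: $H^{q \pi r}_{2q}(S^1) \cong \Z[S^1]$ for $q \ge 0$, and all the other groups vanish.

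\end{document}
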